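# The normal structure of flag-transitive groups of symmetric designs: a proof of the Tian–Zhou conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a non-abelian minimal normal subgroup of a flag-transitive automorphism group of a symmetric design is simple and point-transitive. There is no hypothesis on the parameters, and primitivity is not assumed. For primitive groups this proves the conjecture of Tian and Zhou that the group is affine or almost simple. For imprimitive groups it shows that, unless the group is almost simple, the points are partitioned into affine spaces indexed by a smaller flag-transitive symmetric design. We also show that no flag-transitive group of any 2-design has diagonal type.

## 1. Introduction

A *design* means a $2$-$(v,k,\lambda)$ design with $2\le k<v$ and no repeated blocks. It is *symmetric* if it has $v$ blocks. A symmetric design is *non-trivial* if $k<v-1$.

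Classifications of flag-transitive designs begin by reducing to affine and almost simple groups. This was done for $\lambda=1$ by Buekenhout, Delandtsheer and Doyen [1], and for $\lambda$ coprime to the replication number by Zieschang [21]. Tian and Zhou [18] conjectured that *every flag-transitive, point-primitive group of a symmetric design is affine or almost simple.* The conjecture has been proved under numerical restrictions, including:

- $\lambda\le3$ [16], and later $\lambda\le100$ [18];
- $k\le1000$ [20];
- $\lambda$ prime [19];
- $k>\lambda(\lambda-2)$ [4];
- $\gcd(k,\lambda)$ prime (Lu, Sun and Zhou [13], October 2026).

Twisted wreath groups are excluded for all designs by [22]; see [4, Proposition 3.3]. The diagonal and product action cases remained open.

Flag-transitive symmetric designs with an imprimitive group have been determined for $\lambda\le10$, for $k>\lambda(\lambda-3)/2$, and for $v<100$ [14, 15, 9]. Cameron and Praeger [2] constructed examples whose points form a family of affine spaces indexed by a symmetric design, and asked whether their construction gives all examples.

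Our main theorem covers primitive and imprimitive groups for all parameters.

**Theorem 1.** *Let $G$ be a flag-transitive group of automorphisms of a non-trivial symmetric design. Then $G$ has at most one non-abelian minimal normal subgroup, and such a subgroup is simple and point-transitive.*

A permutation group is *quasiprimitive* if all its non-trivial normal subgroups are transitive.

**Corollary 2.** *Let $G$ be as in Theorem 1.*

*(a) If $G$ is primitive, or merely quasiprimitive, on points, then $G$ is affine or almost simple. In particular, the Tian–Zhou conjecture holds.*

*(b) Otherwise $G$ has a non-trivial intransitive elementary abelian normal subgroup. Its orbits are the points of a flag-transitive symmetric design, possibly trivial, whose blocks contain more than half of the points.*

*(c) The layer $E(G)$ is either trivial, or quasisimple and point-transitive.*

Thus the overall shape of the Cameron–Praeger examples is forced whenever an imprimitive group is not almost simple. Part of the argument applies to all designs.

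**Theorem 3.** *Let $G$ be flag-transitive on any design, and let $M=T^m$, with $T$ simple, be a point-transitive non-abelian minimal normal subgroup. Then a point stabiliser in $M$ projects onto a proper non-trivial subgroup of each factor. If $\delta$ is the index of that subgroup, then*
$$k\ge 1+\frac{\delta^m-1}{m(\delta-1)},\qquad m\le5,\qquad\text{and}\quad m\le3\ \text{ if }\delta>61 .$$
*In particular, a flag-transitive quasiprimitive group has affine, almost simple or product action type in the sense of [17].*

Theorem 1 fails for non-symmetric designs: the images of $\{(1,2),(1,3),(2,1),(3,1)\}$ under $S_5\wr S_2$ form a flag-transitive $2$-$(25,4,18)$ design. Also, the simple subgroup in Theorem 1 can have a non-trivial centraliser, as $\Gamma\mathrm L_2(4)$ acting on the complement of $\mathrm{PG}(3,2)$ shows.

There are two main tools. The first is a second-moment bound on the block size (Lemma 3.4). The second is a Sylow argument that turns divisors of the design parameters into divisors of $|\mathrm{Out}\,T|$ (Lemmas 3.1 and 3.6). The classification of finite simple groups enters only through the facts listed next.

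## 2. Quoted results

Throughout, $T$ is a non-abelian finite simple group and $n(T)\ge5$ is the least index of a proper subgroup. The following facts are read from the standard data on automorphisms and minimal degrees ([12, Chapter 5], [10, Table 4], [5]) and the lists of 2-transitive and small primitive groups [7, §7.7 and Appendix B].

- **(S1)** $|T|$ is even and $|\mathrm{Out}\,T|\le|T|/30$. If $3\nmid|T|$, then $T=\mathrm{Sz}(2^f)$ and $|\mathrm{Out}\,T|=f$. If $p\nmid|T|$, every $p$-subgroup of $\mathrm{Aut}\,T$ has non-trivial centraliser in $T$, being trivial or conjugate to a group of field automorphisms.
- **(S2)** $n(T)\ge4|\mathrm{Out}\,T|-3$ unless $T=A_6$ or $\mathrm{PSL}_3(4)$, where $|\mathrm{Out}\,T|=4$ or $12$ respectively.
- **(S3)** If $\mathrm{Out}\,T$ is non-abelian, then $n(T)\ge|\mathrm{Out}\,T|^2$ unless $T=\mathrm{PSL}_3(4)$ or $\mathrm{PSL}_3(16)$. For these groups $n(T)=21$ or $273$, and $\mathrm{Out}\,T=C_2\times S_3$ or $C_4\times S_3$.
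- **(S4)** The proper subgroups of $A_6$ of index less than $13$ have index $6$ (two classes) or $10$ (one class). Those of $\mathrm{PSL}_3(4)$ of index less than $45$ have index $21$ (two classes). In an action of degree $21$, the latter have orbit lengths $1,20$ or $5,16$.
- **(S5)** The socle of a primitive almost simple group of degree $\delta$ is primitive if $\delta\le18$, and 2-transitive if $\delta\le7$. A 2-transitive almost simple group has 2-transitive socle, except for $\mathrm{P\Gamma L}_2(8)$ of degree $28$. If its degree is a power of $4$, it contains the alternating group.

We use Fisher's inequality and the following facts about a non-trivial symmetric design.

- **(D1)** An automorphism group has the same permutation character on points and on blocks. In particular it has equally many orbits on each.
- **(D2)** A non-identity automorphism fixes at most $v/2$ points (Feit [8]).
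- **(D3)** If the design has a 2-transitive group, then up to complementation it is a projective geometry, or has parameters $(11,5,2)$ or $(176,50,14)$, or has $v$ a power of $4$ (Kantor [11]). Only the last case allows $v=4(k-\lambda)$.

## 3. General lemmas

For a finite group $O$, call a divisor $\beta$ of $|O|$ *$O$-admissible* if the following holds for each prime power $q=p^f>1$ dividing $\beta$: the Sylow $p$-subgroups of $O$ are not normal, and $|O|$ has a divisor $e>1$ with $e\equiv1\pmod q$. A product of coprime admissible integers is admissible. If some $\beta>1$ is admissible, then $O$ is non-abelian.

**Lemma 3.1.** *Let $H$ act transitively on $\Delta$, and suppose $q=p^f>1$ divides every non-trivial subdegree.*

*(a) A Sylow $p$-subgroup of $H$ fixes exactly one point, and its other orbits have length divisible by $q$.*

*(b) Let $S\trianglelefteq K\le H$ with $p\nmid|H:K|$, and let $U$ be a $K$-orbit. Then $|U|\equiv0$ or $1\pmod q$. If $|U|\equiv1$ and $S$ is intransitive on $U$, then $q$ is $K/S$-admissible.*

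*Proof.* (a) Since $|\Delta|\equiv1\pmod q$, a Sylow subgroup $P$ fixes a point $\omega$. Each $P$-orbit inside an $H_\omega$-orbit $\Lambda$ has length divisible by the $p$-part of $|\Lambda|$.

(b) Choose $P\le K$. The first claim follows from (a). Suppose $|U|\equiv1$ and $S$ has $e>1$ orbits on $U$. These have equal length, prime to $p$, so the stabiliser in $P$ of any one of them fixes a point of it. By (a), $PS/S$ fixes exactly one of the $e$ orbits and permutes the others in orbits of length divisible by $q$. Since $K/S$ is transitive on the $e$ orbits, the claim follows. ∎

From now on $G$ is flag-transitive on a design $\mathcal D$ with point set $\Omega$. Fix a flag $(\omega,B)$ and put
$$K=G_B,\qquad \alpha=\frac{k-1}{v-1}=\frac ab\ \text{ in lowest terms},\qquad \kappa=\frac{1-\alpha}{k}.$$
Then $b>1$, $k>\alpha v$, and each point lies on $\lambda/\alpha$ blocks. If $\mathcal D$ is symmetric, then $\lambda=\alpha k$.

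Part (a) of the next lemma is due to Davies [6]. For part (c), compare Zieschang [22].

**Lemma 3.2.** *(a) If $\Lambda\subseteq\Omega\setminus\{\omega\}$ is $G_\omega$-invariant, then $|B\cap\Lambda|=\alpha|\Lambda|$. Hence $b$ divides $|\Lambda|$.*

*Now let $1\ne M\trianglelefteq G$ be a direct product of non-abelian simple groups.*

*(b) Suppose a prime $p$ divides $b$ but not $|M|$, and let $P$ be a Sylow $p$-subgroup of $G_\omega$. Then every $P$-orbit on the simple factors is the support of an element of $M_\omega$.*

*(c) $M$ is not semiregular.*

*Proof.* For (a), count incidences between $\Lambda$ and the blocks through $\omega$.

For (b), the normaliser in $P$ of a factor centralises a non-identity element of that factor, by (S1). The product of the distinct $P$-conjugates of this element has the required support and centralises $P$. It therefore fixes $\omega$, the unique fixed point of $P$.

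If $M$ were semiregular, then $b$ would divide $|M|-1$ by (a), and (b) would give $M_\omega\ne1$. ∎

The induced and quotient designs below are those of Camina and Zieschang [3]. Repeated blocks are discarded.

**Lemma 3.3.** *Let $\Sigma$ be a $G$-invariant partition with $d>1$ classes of size $c>1$.*

*(a) A block meets a class in $0$ or $\ell=1+\alpha(c-1)$ points, and $2\le\ell<c$. The non-empty intersections with a class $\Delta$ form a design $\mathcal D_\Delta$ on which $G_\Delta$ is flag-transitive.*

*(b) A block meets $s=k/\ell$ classes, where $\ell(d-s)=(1-\alpha)(d-1)$. These sets of classes form a design $\mathcal D/\Sigma$ on which $G$ is flag-transitive. Its parameter $\alpha_\Sigma$ satisfies $1-\alpha_\Sigma=(1-\alpha)/\ell<1/2$.*

*(c) $k>\sqrt v$ and $c\le(d-2)^2$.*

*(d) Suppose each class of a second invariant partition meets each class of $\Sigma$ in exactly one point. Then $\alpha<1/2$.*

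*Proof.* The value of $\ell$ comes from Lemma 3.2(a). The identities in (b) then follow from $k=1+\alpha(cd-1)$. Two distinct classes are both met by $\lambda c^2/\ell^2$ blocks. In both constructions flag-transitivity is inherited, so all blocks are repeated equally often.

(c) Since $\alpha_\Sigma>1/2$, we have $k\ge2s>d$. As $b$ divides $c-1$ and $cd-1$, it divides $d-1$. So $\alpha\ge1/(d-1)$, and $k>\alpha cd>c$. By (b), $\ell\le d-2$, and hence $c-1=(\ell-1)/\alpha\le(d-3)(d-1)$.

(d) We have $\alpha(c-1)<\ell\le(1-\alpha)(d-1)$. The second partition gives $\alpha(d-1)<(1-\alpha)(c-1)$. Multiply these inequalities. ∎

Give real functions on $\Omega$ the inner product $\langle f,g\rangle=v^{-1}\sum_\omega f(\omega)g(\omega)$. Put $\mu=(v/k)1_B$, so that $\langle\mu,f\rangle$ is the average of $f$ on $B$. If $f$ has mean zero, counting pairs of points shows that the average of $\langle\mu,f\rangle^2$ over all blocks is $\kappa\|f\|^2$.

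Let $W$ be a space of mean-zero functions, and let $\psi_W$ be the orthogonal projection of $\mu$ onto $W$. Summing over an orthonormal basis gives
$$\operatorname{average}_B\|\psi_W\|^2=\kappa\dim W. \tag{1}$$

**Lemma 3.4.** *(a) A non-zero $G$-invariant space $W$ of mean-zero functions has dimension at least $1/(1-\alpha)$. If its members are constant on the classes of a partition $\Sigma$ as in Lemma 3.3, then $\dim W>\ell$.*

*(b) Suppose $G$ permutes partitions $\Sigma_1,\dots,\Sigma_h$, each with $\delta\ge2$ classes of equal size. Suppose that any two classes from different partitions meet in $v/\delta^2$ points. Then*
$$k<\bigl(h(\delta-1)+1\bigr)^2 .$$

*Proof.* (a) Put $w=\dim W$ and $\psi=\psi_W$. By (1) and block-transitivity, $\|\psi\|^2=\kappa w$. The function $\psi$ is $K$-invariant, so it is constant on $B$, with value $\langle\mu,\psi\rangle=\kappa w$.

For an orthonormal basis $(f_j)$ of $W$, the function $\sum f_j^2$ is $G$-invariant and hence equals $w$. So $\psi^2\le w\|\psi\|^2$ pointwise. Therefore
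$$\kappa w\le\frac kv\kappa^2w^2+\frac{v-k}{v}\kappa w^2=(1-\alpha)\kappa w^2 .$$
This proves the first claim. For the second, apply the first to $\mathcal D/\Sigma$.

(b) Put $w=h(\delta-1)$. Let $W_i$ consist of the mean-zero functions constant on the classes of $\Sigma_i$. For $i\ne j$, let $W_{ij}$ be spanned by the products $fg$ with $f\in W_i$ and $g\in W_j$. By hypothesis these products have mean zero, $\|fg\|=\|f\|\|g\|$, and $\dim W_{ij}=(\delta-1)^2$.

Let $\psi_i$ and $\psi_{ij}$ be the corresponding projections of $\mu$. By (1) and block-transitivity,
$$\sum_i\|\psi_i\|^2=\kappa w,\qquad \sum_{i\ne j}\|\psi_{ij}\|^2=\kappa h(h-1)(\delta-1)^2 .$$
Put $X_{ij}=\|\psi_{ij}\|$ for $i\neq j$, and $X_{ii}=\sqrt{\delta-1}\,\|\psi_i\|\ge\max|\psi_i|$. Then $\sum_{i,j} X_{ij}^2=\kappa w^2$.

The function $\Psi=\sum\psi_i$ is $K$-invariant, so it has the constant value $\langle\mu,\Psi\rangle=\kappa w$ on $B$. By Cauchy–Schwarz,
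$$\begin{aligned}\kappa^2w^2=\langle\mu,\Psi^2\rangle&=\sum_i\langle1+\psi_i,\psi_i^2\rangle+\sum_{i\ne j}\langle\psi_{ij},\psi_i\psi_j\rangle\\&\ge\kappa w-\sum_{i,j}X_{ij}\|\psi_i\|\|\psi_j\|\ \ge\ \kappa w\,(1-w\sqrt\kappa).\end{aligned}$$
Thus $w(\kappa+\sqrt\kappa)\ge1$, which forces $\sqrt\kappa>1/(w+1)$. Finally, $k<1/\kappa$. ∎

Suppose now that $\Omega=\Delta_1\times\dots\times\Delta_m$, where $m\ge2$ and $|\Delta_i|=\delta\ge2$, and that $G$ permutes the $m$ coordinate partitions. Let $N$ be the number of points of $B$ differing from $\omega$ in exactly one coordinate. Lemmas 3.2(a) and 3.4(b) give
$$N=\alpha m(\delta-1)\ge1,\qquad k=1+\frac Nm\cdot\frac{\delta^m-1}{\delta-1}<\bigl(m(\delta-1)+1\bigr)^2. \tag{2}$$

If $K$ is transitive on the coordinates, call its orbits on $\Delta_1\sqcup\dots\sqcup\Delta_m$ *colours*. The *size* of a colour is the number of its elements in each $\Delta_i$. Every point of $B$ has the same number of coordinates of a given colour.

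**Lemma 3.5.** *Suppose $K$ is transitive on the coordinates.*

*(a) If a colour of size $\pi\delta$ occurs $fm$ times in each point of $B$, then $(f-\pi)^2\le\pi(1-\pi)\kappa(\delta-1)$.*

*(b) If some colour does not occur, then $k/(1-\alpha)\le(\delta-1)^2$.*

*(c) $\alpha\le1/2$.*

*Proof.* In the notation of the last proof, $\|\psi_1\|^2=\kappa(\delta-1)$. Apply Cauchy–Schwarz to $\psi_1$ and the centred indicator of the colour in the first coordinate. This gives (a). Part (b) is the case $f=0$, since $\pi\ge1/\delta$.

For (c), suppose $\alpha>1/2$. Then $k/(1-\alpha)>2k>v$, so all colours occur by (b). There are at least two colours, because $\psi_1\ne0$ depends only on the colour of the first coordinate. So some colour occurs $j$ times with $0<j<m$, and
$$\tfrac12<\tfrac kv\le P_j:=\tbinom mj\pi^j(1-\pi)^{m-j}.$$
This is impossible, since $P_{j-1}+P_{j+1}\ge2\sqrt{P_{j-1}P_{j+1}}\ge P_j$. ∎

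**Lemma 3.6.** *Let $T$ act transitively on $\Delta$, and suppose a subgroup of index $|\Delta|$ has two distinct orbits of equal length. Let $O\le\mathrm{Out}\,T$ be non-abelian. Let $x$ divide $|O|$, with $1<x<|O|$, and let $\beta$ be $O$-admissible and coprime to $x$. Then $|\Delta|\ge(x\beta)^2$.*

*Proof.* Since $x\beta$ divides $|O|$, we may assume by (S3) that $T=\mathrm{PSL}_3(4)$ or $\mathrm{PSL}_3(16)$. Then $|O|$ divides $24$ and $O$ has a normal Sylow 3-subgroup. So either $\beta=1$, or $\beta=2$ and $x=3$. In both cases $x\beta\le|\mathrm{Out}\,T|/2$. If $|\Delta|<(x\beta)^2$, it follows that $T=\mathrm{PSL}_3(4)$ and $|\Delta|=21$. This contradicts the orbit lengths in (S4). ∎

## 4. Proof of Theorem 3

Write $M=T_1\times\dots\times T_m$. Since $G=MG_\omega$, the group $G_\omega$ is transitive on the factors. The projections of $M_\omega$ are non-trivial by Lemma 3.2(c).

Suppose they are surjective. By Scott's lemma on subdirect products, $M_\omega$ is a product of full diagonal subgroups, supported on the parts of a partition of the factors. The parts have a common size $j\ge2$, and $v=|T|^\nu$ with $\nu=m(j-1)/j$.

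Since $b$ divides $v-1$, it is coprime to $|T|$. Take a prime $p\mid b$. By Lemma 3.2(b), each orbit of a Sylow $p$-subgroup of $G_\omega$ on the factors is a union of parts. Hence $j$ is a power of $p$. In particular $j$ is odd and coprime to $|T|$, and $\nu$ is even.

Let $\mathcal C$ be an $\mathrm{Aut}\,T$-class of non-identity elements of $T$. Consider the points $\omega^t$, where $t$ lies in the copy of $\mathcal C$ in some factor. They are distinct because $j\ge3$, and they form a $G_\omega$-invariant set. So $b$ divides $m|\mathcal C|$, and hence $b$ divides $m|\mathrm{Out}\,T|$.

Identify the factors in each part by means of the diagonal subgroup. For $i\ne i'$ in the same part, partition the points $M_\omega(t_1,\dots,t_m)$ by the value of $t_i^{-1}t_{i'}$. The $|T|$ classes are the orbits of the product of the other $m-2$ factors. So $G$ permutes these $h=\nu j/2$ partitions. For a uniformly random element of $M$, the values belonging to two different unordered pairs are independent. Lemma 3.4(b) gives
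$$\frac{|T|^\nu}{m|\mathrm{Out}\,T|}\le\frac vb<k<h^2|T|^2 .$$
Using $m\le3\nu/2$, $j\le\nu+1$ and (S1), we obtain $30|T|^{\nu-3}<3\nu^3(\nu+1)^2/8$. This fails for $\nu\ge4$, since $|T|\ge60$.

So $m=j=3$, $T=\mathrm{Sz}(2^f)$, $v=|T|^2$ and $b\le3f$. The group $G_\omega$ acts faithfully on $M$ and normalises the diagonal, so $|G:M|\le6f$. The orbits of $M_B$ on $B$ have a common length $u$, which divides both $k$ and $|T|^3$. Hence $u$ divides $\gcd(k,v)^2$. Since $bk=av+(b-a)$, we have $u<b^2$. Therefore
$$|T|^2<bk\le b\,|G:M|\,u<162f^4,$$
which is false because $|T|>2^{4f}$.

Thus the projections are proper, of a common index $\delta\ge5$. We may assume $m\ge2$. Let $\Delta_i$ be the set of orbits of $\prod_{l\ne i}T_l$. Then $|\Delta_i|=\delta$, and $\Omega$ maps $G$-equivariantly onto $\prod\Delta_i$. Apply (2) to $\mathcal D$ or to the resulting quotient design. Its block size $s\le k$ satisfies
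$$1+\frac{\delta^m-1}{m(\delta-1)}\le s<\bigl(m(\delta-1)+1\bigr)^2 .$$
This fails for $m\ge6$, and for $m\ge4$ when $\delta\ge62$. ∎

## 5. Product actions on symmetric designs

**Proposition 5.1.** *Let $\mathcal D$ be symmetric and non-trivial. The following situation is impossible: $\Omega=\Delta_1\times\dots\times\Delta_m$ with $m\ge2$; a non-abelian minimal normal subgroup $M=T_1\times\dots\times T_m$ of $G$ acts transitively and coordinatewise; and $G_1=N_G(T_1)$ induces a primitive group $H$ on $\Delta_1$.*

Suppose this situation occurs. Write $T=T_1$, $\Delta=\Delta_1$ and $\delta=|\Delta|\ge5$. By Lemma 3.2(c), $T$ is not regular on $\Delta$, so $H$ is almost simple with socle $T$. Put $O=H/T$.

By (D1), $M$ is block-transitive, so $K$ is transitive on the coordinates. Also $\prod_{l\ne i}T_l$ has $\delta$ orbits on blocks, so the projection $S_i$ of $M_B$ has index $\delta$ in $T_i$. Comparing orders gives
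$$M_B=S_1\times\dots\times S_m .$$

Let $\Gamma$ be the set of orbits of $T_2\times\dots\times T_m$ on blocks. By (D1), $G_1$ has the same permutation character on $\Gamma$ as on $\Delta$. So $H$ acts on $\Gamma$, and the image $\bar K$ of $K\cap G_1$ in $H$ is a stabiliser in this action. Put $S=S_1$. We have the following.

- $|H:\bar K|=\delta$, $S=\bar K\cap T$ and $\bar K/S\cong O$.
- The colours correspond to the orbits of $\bar K$ on $\Delta$, and their number is the rank of $H$. Likewise, the number of $S$-orbits on $\Delta$ is the rank of $T$.
- $S$ fixes at most one point of $\Delta$. Indeed, if it fixes a point, it is the full stabiliser of that point in $T$, and its fixed points form a block of imprimitivity for $H$.

### The case $m\ge4$

Let $u_i$ be the length of the $S_i$-orbit of the $i$th coordinate of $\omega$. Then $N\ge\sum(u_i-1)$.

The fixed points of the $S_i$, if any, form one colour of size $1$. Since $k(k-1)\ge v-1\ge624$, we have $\kappa<1/25$. By Lemma 3.5(a), that colour has
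$$f<\frac1\delta+\frac{\delta-1}{5\delta}\le\frac9{25}.$$
So more than $16m/25$ of the $u_i$ exceed $1$, and $N>16m/25$. This contradicts (2) for all $m\ge5$ and $\delta\ge5$.

Let $m=4$. At least three of the $u_i$ exceed $1$, and (2) gives
$$N(\delta+1)(\delta^2+1)<4(4\delta-3)^2. \tag{3}$$
As $N\ge3$, we get $\delta\le18$, so $T$ is primitive by (S5). Then $S$ has no orbit of length $2$. Otherwise the $T$-images of that orbit would be the edges of a connected vertex-transitive graph with at most $\delta$ edges, and $T$ would act faithfully on a cycle.

Hence $N\ge6$, and (3) gives $\delta\le7$. Now $T$ is 2-transitive, so $S$ has two orbits. If $S$ fixes a point, then $N\ge3(\delta-2)\ge9$. Otherwise all $u_i\ge3$ and $N\ge8$. Both contradict (3).

### The case $m=3$

By (2) and the integrality of $\lambda=\alpha k$,
$$3(k-1)=N(\delta^2+\delta+1),\qquad 3(\delta-1)\mid kN. \tag{4}$$
We first show:
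$$\text{if } N\le5 \text{ and } N\ne3,\ \text{ then } (N,\delta,k)=(5,31,1656). \tag{5}$$
Indeed, (4) gives $\delta=3g+1$ with $g\ge2$, $k=1+N(3g^2+3g+1)$ and $9g\mid kN$. So $9\mid k$, and $N=2$ or $5$. If $N=2$, then $k=3(2g^2+2g+1)$, which is never divisible by $9$. If $N=5$, then $k=3(5g^2+5g+2)$, so $g\equiv1\pmod3$ and $g\mid30$. Thus $g=10$, proving (5).

If a colour does not occur, then $k<(\delta-1)^2$ by Lemma 3.5(b). This gives $N\le2$, contrary to (5). So all colours occur, and there are two or three of them.

**Three colours.** Let their sizes be $r_1,r_2,r_3$. Each point of $B$ has one coordinate of each colour. Sending a point to its coordinate of colour $i$ is $K$-equivariant, so $3r_i\mid k$.

Let $\ell_i$ be the number of points of $B$ that agree with $\omega$ outside its coordinate of colour $i$. Deleting that coordinate leaves at most $6r_1r_2r_3/r_i$ possibilities, so $k\le6\ell_ir_1r_2r_3/r_i$. Hence
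$$N+3=\sum\ell_i\ge\frac{k\delta}{6r_1r_2r_3}\ge\frac{9k}{2\delta^2}>\frac{3N}2 .$$
So $N\le5$. Also $N\ne3$, since $3\nmid\delta^2+\delta+2$. Thus (5) applies.

The $r_i$ now divide $552$ and have sum $31$. One of them is odd, hence equal to $1$, $3$ or $23$, and so $r_1r_2r_3\le588$. The display gives $8\ge1656\cdot31/(6\cdot588)$, which is false.

**Two colours.** Here $H$ is 2-transitive. Suppose first that $H=\mathrm{P\Gamma L}_2(8)$ and $\delta=28$. Then $k=1+271N$, $N<81$ and $81\mid kN$. This forces $N=26$ and $k=3^5\cdot29$. But $29$ does not divide $|H\wr S_3|$.

By (S5), $T$ is therefore 2-transitive, and the colours are the orbits of $S$. So $B$ consists of all points with two coordinates of one colour, of size $r$, and one coordinate of the other, of size $s=\delta-r$. Thus $k=3r^2s$ and $N=2r+s-3$, and (4) becomes
$$2r(r-s)^2+2rs^2+s^3=(r+2s)(\delta+1).$$

If $s\ge r$, then $s\ge3$, and the left side is at least $3s(2r+s)$, which exceeds the right side. If $r>s$ and $r\ge4$, the left side is at least $r^3+s^3\ge3r\delta\ge(r+2s+2)\delta$, which is again too large. The remaining pair $(r,s)=(3,2)$ gives $38\ne42$.

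### The case $m=2$

View $B$ as the edge set of a bipartite graph on $\Delta_1\sqcup\Delta_2$. The group $K$ is edge-transitive and interchanges the two sides. The degrees of the ends of an edge have sum $L=N+2\ge3$. By (2),
$$L-2=2\alpha(\delta-1),\qquad 2k=(L-2)(\delta+1)+2. \tag{6}$$
The neighbourhood of any vertex of $\Delta_2$ is a union of $S$-orbits.

**Case A: $K$ is transitive on the non-isolated vertices.** Suppose there are $s$ of them on each side, each of degree $\ell=L/2$, where $2\le\ell<\delta$. Then $k=\ell s=\ell(\delta+1)-\delta$, so $\delta=\ell w$ for an integer $w\ge2$.

We have $\lambda=k(\ell-1)/(\delta-1)$ and $k\equiv2\ell-1\pmod{\delta-1}$. Hence
$$z=\frac{(\ell-1)(2\ell-1)}{\ell w-1}$$
is a positive integer. As $z\equiv-1\pmod\ell$ and $z\le\ell-1$, we get $z=\ell-1$. Thus $\delta=2\ell$ and $s=2\ell-1$.

The $S$-orbits on the non-isolated vertices of $\Delta$ have a common length, dividing both $s$ and $\ell$. So $S$ fixes all $s>1$ of these vertices, a contradiction.

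**Case B: $K$ has two orbits $U,W$ on the non-isolated vertices.** Every edge joins $U$ to $W$. Put $r=|U\cap\Delta|$, $s=|W\cap\Delta|$ and $t=\delta-r-s\ge0$.

Write the edge density $k/(2rs)\le1$ as $y/x$ in lowest terms. Then $r=xr'$ and $s=xs'$ for integers $r',s'$, and the degrees on $U$ and $W$ are $ys'$ and $yr'$. With $w=r'+s'$, we have $L=yw$, $\delta=xw+t$ and $k=2xyr's'$. Equation (6) becomes
$$xy(r'-s')^2=2\delta-L(t+1). \tag{7}$$

*Suppose $x=1$.* Then $y=1$, and (7) reads $(r-s)^2=2-(L-2)(t-1)$. So $t\ne1$. If $t\ge2$, then $(L,t)$ is $(3,2)$, $(4,2)$ or $(3,3)$. These give $(\delta,k)=(5,4)$, $(6,8)$ or $(6,9/2)$, and $\lambda$ is not an integer.

Hence $t=0$, $H$ is 2-transitive, and $4rs=\delta(\delta-1)$. In particular $r,s\ge2$. The $H$-images of $U\cap\Delta$ form a design with at most $\delta$ blocks. It is therefore a non-trivial symmetric design, of order $rs/(\delta-1)=\delta/4$. By (D3) and (S5), $H$ contains $A_\delta$. This contradicts (D2).

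*Suppose $x>1$.* The $S$-orbits on $U\cap\Delta$ have a common length dividing $xr'$ and $yr'$, hence dividing $r'$. So their number is a multiple of $x$, and it divides $|O|$. Also $r'\ge2$, since $S$ fixes at most one point. The same statements hold for $W\cap\Delta$. In particular $x$ divides $|O|$ and $w\ge4$.

Write $2\alpha=a'/b'$ in lowest terms, so that $L-2=a'g$ and $\delta-1=b'g$ for an integer $g$. A non-trivial suborbit $\Lambda$ of $H$ gives a $G_\omega$-invariant set of size $2|\Lambda|$. So $b'$ divides every non-trivial subdegree of $H$.

We claim that $\gcd(b',L)=1$. The integer $k/2$ is divisible by $b'$, since $\lambda=(k/2)a'/b'$. By (6),
$$2(L-1)=4(k/2)-a'b'g^2 .$$
So a common prime divisor of $b'$ and $L$ must be $2$. In that case $a'$ is odd and $g$ is even, and the equation fails modulo $4$. This proves the claim.

Let $\beta$ be the product of those prime powers $q$ exactly dividing $b'$ for which $r\equiv1$ or $s\equiv1\pmod q$. Put $b_0=b'/\beta$. Then $\beta$ is coprime to $x$. By Lemma 3.1(b), $\beta$ is $O$-admissible and $b_0$ divides $r+s=xw$. Since $w\mid L$, the claim gives $b_0\mid x$.

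The equation $a'(\delta-1)=b'(L-2)$ can be written as
$$w(b'y-a'x)=a'(t-1)+2b'.$$
The right side is positive, since $a'<2b'$. It is less than $4b'$, because (7) gives $t+1\le2\delta/L<2b'/a'$. The left side is a multiple of $wb_0$. Therefore $w<4\beta$.

As $w\ge4$, we get $\beta\ge2$. So $O$ is non-abelian, $x<|O|$ and $x\beta\ge6$. Finally $\delta=xw+t<xw+2\delta/w$, and so
$$\delta<\frac{xw^2}{w-2}\le x(w+4)\le x(4\beta+3)<6x\beta\le(x\beta)^2 .$$
This contradicts Lemma 3.6 and completes the proof of Proposition 5.1. ∎

**Remark.** The parameter calculation in Case A applies whenever a flag-transitive group of a symmetric design preserves both the row partition and the column partition of a square grid, the situation of [2, §7]. It shows that the parameters must be $(4\ell^2,\,2\ell^2-\ell,\,\ell^2-\ell)$.

## 6. Proof of Theorem 1

Let $\mathcal D$ be symmetric and non-trivial, and let $M=T_1\times\dots\times T_m\cong T^m$ be a non-abelian minimal normal subgroup. Put $G_1=N_G(T_1)$, $\Delta=\omega^M$, $c=|\Delta|$ and $\ell=|B\cap\Delta|$. If $M$ is transitive, read $\mathcal D_\Delta$ as $\mathcal D$.

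### Step 1: $G_\omega$ is transitive on the factors

Equivalently, $G_1$ is point-transitive. Suppose it is not, and take a $G_1$-orbit. It has at most $m$ images under $G$, and their centred indicator functions sum to zero. They span a non-zero $G$-invariant space of dimension at most $m-1$, whose members are constant on $M$-orbits. By Lemma 3.4(a),
$$2\le\ell\le m-2 .$$

Let $m'$ be the number of factors acting non-trivially on $\Delta$. Each factor fixes at least $v(m-m')/m$ points, so (D2) gives $m'\ge m/2\ge2$. We obtain a contradiction by showing that $\ell>2m'-2$.

Suppose $G_\Delta$ is primitive on $\Delta$. If $M^\Delta$ contained two minimal normal subgroups of $G_\Delta^\Delta$, both would be regular, contrary to Lemma 3.2(c) for $\mathcal D_\Delta$. So Theorem 3 applies to $\mathcal D_\Delta$ and gives
$$\ell\ge1+\frac{5^{m'}-1}{4m'}>2m'-2 .$$

Suppose $G_\Delta$ is imprimitive on $\Delta$. Choose a minimal set of factors whose product is transitive on $\Delta$, and let $i$ be its size. Adjoining these factors one at a time multiplies the orbit length by at least $5$ each time, so $c\ge5^i$. The product of the other $m'-i$ factors centralises a transitive group, so it is semiregular and $c\ge60^{m'-i}$. Hence $c^3\ge5^{2m'}$. By Lemma 3.3(c) for $\mathcal D_\Delta$,
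$$\ell>\sqrt c\ge5^{m'/3}>2m'-2 .$$

This completes Step 1. By (D1), $G_1$ is also block-transitive, so $K$ is transitive on the factors.

### Step 2: $m=1$

Suppose $m\ge2$. By Step 1, $M$ is faithful on $\Delta$ and is a minimal normal subgroup of $G_\Delta^\Delta$. By Theorem 3 for $\mathcal D_\Delta$, the projections $R_i(\omega)$ of $M_\omega$ are proper and non-trivial. If $\delta$ is their index, then $\ell>\delta^{m-1}/m$.

As $\omega$ varies over $\Omega$, the subgroups $R_1(\omega)$ are conjugate under $G_1$. Suppose they form $h$ conjugacy classes of $T_1$. Then $h\le|\mathrm{Out}\,T|$, and (S2) and (S4) give $\delta\ge4h-3$.

Suppose $h>1$. For each $i$, consider the mean-zero functions depending only on the $T_i$-class of $R_i(\omega)$. Together they span a non-zero $G$-invariant space of dimension at most $m(h-1)$, and they are constant on $M$-orbits. Lemma 3.4(a) gives
$$\delta^{m-1}/m<\ell<m(h-1)<m\delta/4 .$$
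This is impossible for $m\ge2$ and $\delta\ge5$.

So $h=1$, and $\omega\mapsto(R_1(\omega),\dots,R_m(\omega))$ maps $\Omega$ equivariantly onto a product of conjugacy classes of subgroups. Each class has more than one member. Replace the first class by a quotient $\Delta_1$, of size greater than $1$, on which $G_1$ is primitive, and use $G$ to transport this quotient to the other coordinates. We obtain a $G$-equivariant surjection
$$\Omega\to\Delta_1\times\dots\times\Delta_m .$$
By Proposition 5.1 it is not injective. Its fibres therefore give a quotient design with $\alpha_\Sigma>1/2$, by Lemma 3.3(b). Since $K$ is transitive on the coordinates, this contradicts Lemma 3.5(c).

### Step 3: $M=T$ is transitive

Suppose not. Put $C=C_G(T)$ and $O=G/(T\times C)\le\mathrm{Out}\,T$.

**The points form a grid.** Suppose $TC$ has $h>1$ orbits. Lemma 3.3(c) gives $n(T)\le(h-2)^2$, so $h\ge5$. The group $O$ is flag-transitive on the quotient design, which has at least $h$ blocks, each of size greater than $h/2$. So $|O|>h^2/2>12$. Now (S2) gives $n(T)>2h^2-3$, a contradiction.

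Thus $TC$ is transitive. The group $C$ is intransitive, because $T$ is not semiregular. Call the $T$-orbits *rows* and the $C$-orbits *columns*. Every row meets every column, and the intersections form an invariant partition. If they were not single points, the quotient design would have $\alpha_\Sigma>1/2$ by Lemma 3.3(b) and $\alpha_\Sigma<1/2$ by Lemma 3.3(d). So there are $c$ columns and $d=v/c$ rows.

**Parameters.** The block $B$ meets $s$ rows in $\ell=1+\alpha(c-1)$ points each, and $s'$ columns in $\ell'=1+\alpha(d-1)$ points each. Direct calculation gives
$$k-\ell\ell'=\alpha(1-\alpha)(c-1)(d-1)>0,\qquad \ell\ell'-\alpha k=(1-\alpha)(\ell+\ell'-1). \tag{8}$$
Since $\alpha k=\lambda$ is an integer, $\ell+\ell'\equiv1\pmod b$.

Write $\ell\ell'/k=y/x<1$ in lowest terms. There are positive integers $w,w'$ with
$$\ell=yw,\quad s'=xw,\qquad \ell'=yw',\quad s=xw' .$$

**The action of $O$.** By (D1), $|T:T_B|=c$, $|C:C_B|=d$, and $TC$ is block-transitive. So $S:=(TC)_B$ equals $T_B\times C_B$, and $K/S\cong O$.

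Form a bipartite graph whose vertices are the $S$-orbits on the rows and columns meeting $B$, and whose edges are the $S$-orbits on $B$. Each edge is the full product of its two ends, so the graph has density $y/x$. The group $O$ acts edge-transitively on it.

It follows that the number of vertices on each side is a multiple of $x$. The number of edges is then a multiple of $xy$, so $xy$ divides $|O|$. In particular $T_B$ has at least $x\ge2$ orbits of equal length on the columns.

If $O$ is abelian, then $y=1$. Indeed, all row-vertices then have the same stabiliser. Their neighbourhoods are its orbits on the column-vertices, and these form a partition into equal parts.

**The Sylow argument.** By Lemma 3.2(a) and $\gcd(b,v)=1$, the number $b$ divides all non-trivial subdegrees of $G$ on rows and on columns. Also $|G:K|=v$ is coprime to $b$.

Let $\beta$ be the product of those prime powers $q$ exactly dividing $b$ for which $s\equiv1$ or $s'\equiv1\pmod q$. Put $b_0=b/\beta$. Then $\beta$ is coprime to $x$. By Lemma 3.1(b), $\beta$ is $O$-admissible and $b_0$ divides $s+s'=x(w+w')$. Since $y(w+w')\equiv1\pmod b$, we get $b_0\mid x$. In particular $b\le x\beta$.

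The second equation of (8) reads
$$yww'(by-ax)=(b-a)(yw+\ell'-1). \tag{9}$$
So $by-ax$ is a positive multiple of $b_0$. If $\beta=1$, then $by>ax\ge b$, and so $y\ge2$. Thus $\beta>1$ or $y>1$. In either case $O$ is non-abelian and $x<|O|$. Lemma 3.6, applied to $T$ acting on the columns, gives
$$c\ge(x\beta)^2. \tag{10}$$

**The opposite inequality.** Put $J=w'(by-ax)-(b-a)$. By (9), $ywJ=(b-a)(\ell'-1)$, so $J\ge1$. Also $J>b_0(w'-\beta)$. Lemma 3.3(b) for the columns gives $c-s'<c/\ell'$, and hence
$$c<\frac{s'\ell'}{\ell'-1}=\frac{xw'(b-a)}{J}<\frac{xw'b}{J}.$$
If $w'\le\beta$, this gives $c<x\beta b\le(x\beta)^2$. If $w'>\beta$, it gives
$$c<\frac{x\beta w'}{w'-\beta}\le x\beta(\beta+1)\le(x\beta)^2 .$$
Both contradict (10). This completes Step 3.

Finally, two distinct non-abelian minimal normal subgroups would commute and would both be transitive. They would then be regular, contrary to Lemma 3.2(c). Theorem 1 is proved. ∎

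### Proof of Corollary 2

(a) Let $G$ be quasiprimitive. If it has an abelian minimal normal subgroup, that subgroup is regular and $G$ is affine. Otherwise the socle is simple by Theorem 1.

(b) Some minimal normal subgroup $A$ is intransitive, and by Theorem 1 it is elementary abelian. Suppose it has $d$ orbits on points, and hence $d$ orbits on blocks. Blocks in the same $A$-orbit meet the same point-orbits, so the quotient design has at most $d$ blocks. It is symmetric by Fisher's inequality. Its block size exceeds $d/2$ by Lemma 3.3(b).

(c) Suppose $E=E(G)\ne1$, and put $Z=Z(E)$. If $Z=1$, apply Theorem 1. Otherwise $Z$ is intransitive, since a transitive abelian group is self-centralising. As in (b), the quotient design on the $Z$-orbits is symmetric.

The kernel of $E$ on these orbits centralises a transitive abelian group on each of them. It is therefore abelian, and so equals $Z$. Thus $E/Z$, a direct product of non-abelian simple groups, is normal in the group induced on the quotient design. It is simple and transitive by Theorem 1, or by Burnside's theorem on 2-transitive groups if the quotient design is trivial. Hence $E$ is quasisimple and point-transitive. ∎
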